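\documentclass[10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\epsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{A short derivation of a traffic flow model with a bifurcation\\
from the discharge of a queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardaliaguet and Forcadel proved that a follow-the-leader model with random
parameters on a bifurcation converges, after scaling, to a deterministic
Hamilton-Jacobi equation with a flux limiter. We give a short proof of their
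theorem. It rests on one observation: the time needed by a fully packed queue
to discharge into an empty junction is exactly superadditive. Kingman's theorem
then yields the flux limiter, and comparison with the queue yields the junction
condition. No concentration inequality is needed, and two technical assumptions
on the velocity are removed.
\end{abstract}

\paragraph{AMS Classification:} 35D40, 35R60, 35F21, 35B27.

\paragraph{Keywords:} follow-the-leader model, flux limiter, stochastic
homogenization, subadditive ergodic theorem.

\tableofcontents

\section*{Introduction}

This paper is concerned with the large scale behavior of traffic on a road which
splits into several ones. At that scale the traffic on each branch obeys a
Hamilton-Jacobi equation. The effect of the junction is expected to reduce to a
single number, the flux limiter of Imbert and Monneau \cite{IM}, and the problem
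is to extract this number from the motion of the individual vehicles.

In periodic settings the flux limiter comes from a cell problem: see \cite{GIM}
for Hamilton-Jacobi equations, \cite{FSZ} for a discrete model with a local
perturbation and \cite{FS} for a bifurcation at which the vehicles turn left and
right alternately. Random vehicles on a single homogeneous road are treated in
\cite{CF1}. For random vehicles on a bifurcation, the limit was obtained by
Cardaliaguet and Forcadel \cite[Theorem 1.1]{CF2}. Other junction conditions
have since been derived from microscopic models \cite{ACC,Ca}, but we know of no
other proof of the theorem of \cite{CF2}. Our purpose is to give a simpler one.

\paragraph*{The microscopic model.}
The vehicles carry labels $i\in\Z$ and i.i.d.\ types $Z_i$. The type fixes both
the way a vehicle drives and the outgoing road $T_i\in\{1,\dots,K\}$ it takes.
Vehicle $i$ follows vehicle $i+1$ before the junction. After the junction it
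follows $\ell_i$, the next vehicle with the same destination. In a transition
zone $[-R_0,0]$ its speed depends on both leaders and on its position. Vehicles
stop when the relevant distance falls to a minimal value $\Delta$.

\paragraph*{The convergence result.}
After a hyperbolic scaling, the function which counts the vehicles converges
almost surely to the solution of the Hamilton-Jacobi equation \eqref{eq.HJ}
below. The Hamiltonians are explicit. The flux limiter $\bar A<0$ is not, and its
existence is the heart of the matter. The number $-\bar A$ is the capacity of
the junction.

\paragraph*{Method of proof.}
In \cite{CF2} the capacity is read on the solution with equally spaced initial
positions. The number of vehicles of this solution which have crossed the
junction has no apparent subadditivity. The proof therefore goes through a lower
bound on the velocities, estimates on the distances between vehicles, a
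martingale concentration inequality and an approximate superadditivity for a
quantity built on expectations.

We use another initial condition. Put vehicle $n$ at the entrance $-R_0$ of the
junction, pack the vehicles $i<n$ behind it at distance $\Delta$ from one
another, and send the vehicles $i>n$ to $+\infty$. Among all the admissible
configurations in which vehicle $n$ has not passed the entrance, this queue is
the most advanced one. Let $S(m,n)$ be the time at which vehicle $m\le n$ leaves
the entrance. At that time the configuration is behind the queue headed by $m$.
Since the dynamics preserves the order between configurations,
$$
S(l,n)\ge S(l,m)+S(m,n)\qquad\text{for } l\le m\le n .
$$
By Kingman's theorem $S(0,n)/n$ has a limit $\gamma$, and we set
$\bar A=-1/\gamma$. No solution can send more vehicles through the junction than
the queue, and this is the subsolution condition. The queue does achieve the
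flux $-\bar A$, so it can also serve as a barrier from below, and this gives the
supersolution condition.

Several ideas are borrowed. The definition of a capacity by a subadditive
argument on a saturated system is the saturation rule of Baccelli and Foss
\cite{BF} for queueing networks. Sepp\"al\"ainen \cite{Se} defines in this way
the maximal current of the exclusion process with a slow bond; his hydrodynamic
limit then uses an exact variational formula, which we do not have here. The
travelling configurations of Lemma \ref{lem.roads} are the correctors of
\cite{CF1}. The last step follows the scheme of \cite[Section 4.3]{CF2}: one
reduces the set of test functions by \cite{IM} and compares with a special
solution during a short time. No result of \cite{CF1,CF2} is used. Apart from
textbook facts, we rely only on Kingman's theorem and on two general results of
\cite{IM}, stated in Theorem \ref{thm.IM}. Our argument is qualitative and does
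not recover the concentration inequality of \cite{CF2}.

\subsection*{Organization of the paper}

Section \ref{sec.main} contains the model and the statement. Section
\ref{sec.prop} gives the ordering, comparison and compactness properties of the
solutions. The time function $S$ is studied in Section \ref{sec.time}, and the
theorem is proved in Section \ref{sec.homog}. The appendix explains how to apply
\cite{IM} to our Hamiltonians, which are not coercive.

\section{The main result}\label{sec.main}

\subsection{Statement of the problem}

Let $\cZ$ be a finite set of types and $\Omega=\cZ^\Z$. We denote by $Z_i$ the
coordinates on $\Omega$ and by $(\tau_j\omega)_i=\omega_{i+j}$ the shifts. Under
$\P$ the $Z_i$ are i.i.d. Types of probability zero are discarded. A map $T$
from $\cZ$ onto $\{1,\dots,K\}$ gives the outgoing road. We set
$$
T_i=T(Z_i),\qquad \ell_i=\inf\{j>i:\ T_j=T_i\},
$$
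as well as $\cZ^0=\cZ$ and $\cZ^k=T^{-1}(k)$ for $k\ge1$. For
$k\in\{0,\dots,K\}$, the set of vehicles using road $k$ and their proportion are
$$
I^k=\{i\in\Z:\ Z_i\in\cZ^k\},\qquad \pi^k=\P[Z_0\in\cZ^k]>0 .
$$
In particular $I^0=\Z$ and $\pi^0=1$. The positions of the vehicles solve
\begin{equation}\label{eq.syst}
\dot U_i=V_{Z_i}(U_{i+1}-U_i,\ U_{\ell_i}-U_i,\ U_i),\qquad i\in\Z,\ t\ge0 .
\end{equation}

The junction $\cR$ consists of the branches $\cR^0=(-\infty,0]\times\{0\}$ and
$\cR^k=[0,+\infty)\times\{k\}$, $1\le k\le K$, glued at their origins. It
carries the geodesic distance $d$. The value at the origin of a function $u$ on
$\cR\times[0,+\infty)$ is written $u(0,t)$.

\subsection{Assumptions}

We assume that there are constants $0<\Delta<e_{\max}<R_0$ and $0<R_2<R_1<R_0$
such that the following holds for every $z\in\cZ$.
\begin{itemize}
\item[$(H_1)$] The map $V_z:\R^3\to[0,+\infty)$ is bounded, Lipschitz continuous
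and nondecreasing in its first two variables.
\item[$(H_2)$] (i) $V_z(e_1,e_2,x)=0$ if $e_1\le\Delta$ and $x\le-R_2$, and also
if $e_2\le\Delta$ and $x\ge-R_1$.

(ii) $V_z(e_1,e_2,x)=V_z(e_1\wedge e_{\max},e_2\wedge e_{\max},x)$.
\item[$(H_3)$] $V_z(e_1,e_2,x)$ is a function $\tilde V^0_z(e_1)$ of $e_1$ alone
for $x\le-R_0$, and a function $\tilde V^{T(z)}_z(e_2)$ of $e_2$ alone for
$x\ge0$.
\item[$(H_4)$] If $z\in\cZ^k$, there is $h^k_z\in(\Delta,e_{\max}]$ such that
$\tilde V^k_z$ is increasing and concave on $[\Delta,h^k_z]$ and constant on
$[h^k_z,+\infty)$.
\item[$(H_5')$] $V_z(e_1,e_2,x)>0$ if $e_1\wedge e_2>\Delta$.
\end{itemize}
These are the assumptions of \cite{CF2}, with $\Delta=\Delta_{\min}$, except that
we keep only item (iii) of their $(H_5)$. Items (i) and (ii), which constrain
slow vehicles in the transition zone, are not needed. We work on $\R^3$ because
$U_{i+1}-U_i$ can become negative when the two vehicles take different roads. A
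law given only for $e_1,e_2\ge0$ is extended by taking positive parts.

\subsection{The homogenized Hamiltonians}

For $k\in\{0,\dots,K\}$ let $\bar v^k=\min_{z\in\cZ^k}\tilde V^k_z(e_{\max})$,
and let $(\tilde V^k_z)^{-1}$ be the inverse of the restriction of
$\tilde V^k_z$ to $[\Delta,h^k_z]$. The mean spacing at speed $v$,
$$
s^k(v)=\E\bigl[(\tilde V^k_{Z_0})^{-1}(v)\ \big|\ Z_0\in\cZ^k\bigr],
\qquad v\in[0,\bar v^k],
$$
is continuous, increasing and convex, with $s^k(0)=\Delta$. The homogenized
velocity $\bar V^k$ is its inverse, extended by $0$ below $\Delta$ and by
$\bar v^k$ above $s^k(\bar v^k)$. We set
$$
H^k(p)=p\,\bar V^k\Bigl(-\frac1{\pi^kp}\Bigr)\quad\text{if }p<0,\qquad
H^k(p)=0\quad\text{if }p\ge0,\qquad J^k=\Bigl[-\frac1{\pi^k\Delta},0\Bigr].
$$
The map $H^k$ is continuous, negative in the interior of $J^k$ and zero
elsewhere. It is convex on $J^k$. Indeed, on $[\Delta,+\infty)$ the concave map
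$\bar V^k$ is an infimum of affine maps $e\mapsto ae+b$, so that $H^k$ is the
supremum of the maps $p\mapsto bp-a/\pi^k$. In particular $H^k$ is quasi-convex
on $\R$. If $p^k$ is a minimum point of $H^k$, the largest nondecreasing and
nonincreasing maps below $H^k$ are
\begin{equation}\label{eq.Hpm}
H^{k,+}(p)=H^k(p\vee p^k),\qquad H^{k,-}(p)=H^k(p\wedge p^k).
\end{equation}
Finally we set $A_0=\max_k\min H^k$ and $C_0=\max_k1/(\pi^k\Delta)$.

\subsection{The convergence theorem}

The counting functions of a configuration $X=(X_i)_{i\in\Z}$ are
$$
N_X(x,k)=\sharp\{i\in I^k:\ i\le0,\ X_i>x\}-\sharp\{i\in I^k:\ i>0,\ X_i\le x\}.
$$
The scaled counting functions of a family $U^\ep$ of time dependent
configurations are
\begin{equation}\label{eq.nuep}
\nu^\ep(x,k,t)=\frac\ep{\pi^k}\,N_{U^\ep(t/\ep)}(x/\ep,k),
\qquad k\in\{0,\dots,K\}.
\end{equation}
This is the definition of \cite{CF2} when, as assumed there, $U^\ep_i(0)\le0$
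exactly for $i\le0$. The limit problem is
\begin{equation}\label{eq.HJ}
\left\{\begin{array}{ll}
\partial_t\nu+H^k(\partial_x\nu)=0 &\text{on }\cR^k,\ x\ne0,\ t>0,\\[2pt]
\partial_t\nu+\max\{\bar A,H^{0,+}(\partial_0\nu),H^{1,-}(\partial_1\nu),\dots,
H^{K,-}(\partial_K\nu)\}=0 &\text{at }x=0,\ t>0,\\[2pt]
\nu=\nu_0 &\text{at }t=0,
\end{array}\right.
\end{equation}
where $\partial_k$ is the derivative in $x$ along $\cR^k$ at the origin. A test
function is a continuous map on $\cR\times(0,+\infty)$ which is $C^1$ on each
$\cR^k\times(0,+\infty)$. A uniformly continuous map $\nu$ is a viscosity
subsolution (resp.\ supersolution) if, at any local maximum (resp.\ minimum) of
$\nu-\varphi$ with $\varphi$ a test function, the relevant left-hand side
evaluated on $\varphi$ is $\le0$ (resp.\ $\ge0$). A viscosity solution has both
properties and takes the initial datum.

\begin{Theorem}\label{thm.main}
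There exist a constant $\bar A\in[A_0,0)$ and a set $\Omega_0$ with
$\P[\Omega_0]=1$ for which the following holds. Let $\omega\in\Omega_0$ and let
$U^\ep$ be solutions of \eqref{eq.syst} such that, for all $i\in\Z$,
\begin{equation}\label{eq.compat}
U^\ep_{i+1}(0)\ge U^\ep_i(0)+\Delta\quad\text{if }U^\ep_{i+1}(0)\le-R_2,
\qquad\text{and}\qquad U^\ep_{\ell_i}(0)\ge U^\ep_i(0)+\Delta .
\end{equation}
Assume that $\nu^\ep(\cdot,\cdot,0)$ converges, locally uniformly on each branch,
to a Lipschitz map $\nu_0:\cR\to\R$. Then \eqref{eq.HJ} has a unique viscosity
solution $\nu$, and $\nu^\ep\to\nu$ locally uniformly on each
$\cR^k\times[0,+\infty)$.
\end{Theorem}

\section{Properties of the solutions}\label{sec.prop}

For $g:\cZ\to\R$, define $\Sigma_g$ on $\Z$ by $\Sigma_g(0)=0$ and
$\Sigma_g(n)-\Sigma_g(n-1)=g(Z_n)$. Since $\cZ$ is finite, the law of large
numbers gives a set $\Omega_1$ of full probability on which, for all $g$,
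\begin{equation}\label{eq.lln}
\Sigma_g(n)=n\,\E[g(Z_0)]+o(|n|)\qquad\text{as }n\to\pm\infty .
\end{equation}
From now on $\omega\in\Omega_1$; in particular all the $\ell_i$ are finite. The
choice $g={\bf 1}_{\cZ^k}$ links counting functions and labels:
\begin{equation}\label{eq.label}
\text{if }\{i:X_i\le x\}=\{i:i\le n\},\text{ then }N_X(x,0)=-n\text{ and }
N_X(x,k)=-\Sigma_g(n)=-\pi^kn+o(|n|).
\end{equation}

\subsection{Basic properties}

We allow vehicles to sit at $+\infty$. A \emph{motion} is a family
$X=(X_i)_{i\in\Z}$ in which each $X_i$ either is identically $+\infty$ or is
$C^1$ on $[0,+\infty)$ with $0\le\dot X_i\le\|V\|_\infty$. Let $\Pi$ be the
projection of $\R\cup\{+\infty\}$ onto $[-R_0,R_0]$. When $X_i$ is finite we set
$$
F_i(X)=V_{Z_i}\bigl(\Pi(X_{i+1}-X_i),\ \Pi(X_{\ell_i}-X_i),\ X_i\bigr).
$$
A \emph{solution} is a motion whose finite components satisfy
$\dot X_i=F_i(X)$. For any initial condition there is exactly one, by the
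Cauchy-Lipschitz theorem applied to $(X_i(t)-X_i(0))_i$ in $\ell^\infty$. The
same holds for \eqref{eq.syst}.

A configuration $X$ is \emph{admissible} if $X_i$ is finite for all sufficiently
negative $i$ and if, for all $i$,
\begin{equation}\label{eq.adm}
{\rm(a)}\ \ X_i\le X_{i+1}-\Delta\ \text{ if }X_{i+1}\le-R_2,\qquad
{\rm(b)}\ \ X_i\le\max\{X_{\ell_i}-\Delta,-R_1\}.
\end{equation}
Initial conditions satisfying \eqref{eq.compat} are admissible. Iterating (a), we
get
\begin{equation}\label{eq.packed}
X_i\le X_n-(n-i)\Delta\qquad\text{if }i\le n\text{ and }X_n\le-R_2 .
\end{equation}
Using \eqref{eq.packed} if $X_{\ell_i}\le-R_2$ and (b) otherwise, we also get
\begin{equation}\label{eq.gap}
X_i\le X_{\ell_i}-\Delta',\qquad\text{where }\Delta'=\min\{\Delta,R_1-R_2\}.
\end{equation}
Thus $X_i\to\pm\infty$ as $i\to\pm\infty$, and $N_X$ is finite.

\begin{Lemma}[Ordering]\label{lem.order}
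A solution $X$ which is admissible at time $0$ is admissible at all times. If its
components are finite, it solves \eqref{eq.syst}.
\end{Lemma}

\begin{proof}
Assume that $X_{i+1}(t)\le-R_2$. Then $X_{i+1}\le-R_2$ on $[0,t]$, and the gap
$X_{i+1}-X_i$ is at least $\Delta$ at time $0$. Whenever this gap lies in
$[0,\Delta]$ during $[0,t]$, vehicle $i$ is at rest by $(H_2)$. So the gap cannot
fall below $\Delta$, which proves (a). The right-hand side of (b) is
nondecreasing in time, and $\dot X_i=0$ by $(H_2)$ whenever $X_i$ exceeds it. So
(b) persists too.

It remains to see that $\Pi$ has no effect. The truncation from above has none
because $R_0>e_{\max}$. We always have $X_{\ell_i}-X_i>0$. Finally, if
$X_{i+1}-X_i<-R_0$, then $X_{i+1}>-R_2$ by (a). Hence $X_i>0$, and the velocity
does not depend on its first argument.
\end{proof}

In particular the $U^\ep$ of Theorem \ref{thm.main} are admissible solutions.

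\subsection{Comparison and speed of propagation}

Both properties come from a single Gronwall estimate with an exponential weight.
We put the weight on positions rather than on labels, because the interaction has
a bounded range in space whereas $\ell_i-i$ is unbounded.

\begin{Lemma}\label{lem.weight}
There is $\beta>0$, depending only on $V$ and $R_0$, with the following property.
Let $\xi\in\R$, $\rho\in(0,+\infty]$ and $k\in\{0,\dots,K\}$, with $\xi\ge\rho$
if $k\ne0$. Let $X,Y$ be motions such that, for $i\in I^k$,
$$
\dot X_i\le F_i(X)\quad\text{and}\quad\dot Y_i\ge F_i(Y)\qquad
\text{whenever }X_i,Y_i\in(\xi-\rho,\xi+\rho).
$$
Set
$$
D_i(t)=\int_\R{\bf 1}_{\{Y_i(t)\le x<X_i(t)\}}\,e^{-|x-\xi|}\,dx,
\qquad D(t)=\sup_{i\in I^k}D_i(t).
$$
Then $D(t)\le(D(0)+e^{-\rho})\,e^{\beta t}$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of the $V_z$ in each variable, and set
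$\beta=\|V\|_\infty+L+2Le^{R_0}$ and $\chi(x)=e^{-|x-\xi|}$. The $D_i$ are
uniformly bounded and uniformly Lipschitz. By Gronwall's lemma it is enough to
show that $\dot D_i\le\beta(D+e^{-\rho})$ a.e., for each $i\in I^k$. If $X_i$ or
$Y_i$ is infinite, $D_i$ is nonincreasing. Moreover $\dot D_i=0$ a.e.\ on
$\{D_i=0\}$. So we consider a time at which $Y_i<X_i<+\infty$.

Let $m$ be the minimum of $\chi$ on $[Y_i,X_i]$. Then $m(X_i-Y_i)\le D_i$. As
$|\chi'|\le\chi$, we also have $\chi(X_i)\le m+D_i$. Therefore
$$
\dot D_i=\chi(X_i)\dot X_i-\chi(Y_i)\dot Y_i
\le\|V\|_\infty D_i+m(\dot X_i-\dot Y_i).
$$
If $X_i$ or $Y_i$ is outside $(\xi-\rho,\xi+\rho)$, then $m\le e^{-\rho}$ and we
are done. Otherwise, since $X_j-X_i\le X_j-Y_i$, the monotonicity of $V$ gives
$$
\dot X_i-\dot Y_i\le L(X_i-Y_i)
+L\sum_j\bigl(\Pi(X_j-Y_i)-\Pi(Y_j-Y_i)\bigr)_+ .
$$
If $k=0$ the sum has the two terms $j=i+1$ and $j=\ell_i$. If $k\ne0$ both
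positions are positive and, by $(H_3)$, only $j=\ell_i$ appears. In either case
$j\in I^k$. The term of index $j$ is the length of
$[Y_j,X_j)\cap[Y_i-R_0,Y_i+R_0]$, and $m\le\chi(Y_i)\le e^{R_0}\chi$ on this set.
Hence $m(\dot X_i-\dot Y_i)\le LD_i+2Le^{R_0}D$, as required.
\end{proof}

The case $k=0$, $\rho=+\infty$, $D(0)=0$ is the comparison principle.

\begin{Corollary}\label{cor.comp}
Let $Y$ be a solution and $X$ a motion whose finite components satisfy
$\dot X_i\le F_i(X)$. If $X(0)\le Y(0)$ componentwise, then $X(t)\le Y(t)$ for
all $t\ge0$.
\end{Corollary}

\subsection{The scaling limits}

For $x\le0$ and $k\ge1$ we regard $(x,k)$ as another name for the point $(x,0)$
of $\cR$. In this way $\R\times\{k\}$ is the route of the vehicles of $I^k$. We
say that motions $X^\ep$ have the \emph{profile} $u$, along a sequence $\ep\to0$,
if $u$ is a continuous function on $\cR\times[0,+\infty)$ and if their scaled
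counting functions \eqref{eq.nuep} converge to $u$ locally uniformly on
$\R\times\{k\}\times[0,+\infty)$ for each $k\ge1$. Since
$N_X(x,0)=\sum_{k\ge1}N_X(x,k)$, the convergence then also holds for $k=0$ and
$x\le0$.

\begin{Lemma}[Compactness]\label{lem.compact}
Let $U^\ep$ be a sequence of admissible solutions such that $\nu^\ep(0,k,0)$ is
bounded for each $k\ge1$. Then a subsequence has a profile $\nu$. This profile is
Lipschitz continuous, and $\partial_x\nu\in J^k$ on $\cR^k$.
\end{Lemma}

\begin{proof}
Let $k\ge1$, $x\le y$ and $s\le t$. By \eqref{eq.gap} and the bound on the
speeds,
\begin{gather*}
0\le\nu^\ep(x,k,t)-\nu^\ep(y,k,t)\le\frac1{\pi^k}\Bigl(\frac{y-x}{\Delta'}
+\ep\Bigr),\\
\nu^\ep(x,k,s)\le\nu^\ep(x,k,t)\le\nu^\ep\bigl(x-\|V\|_\infty(t-s),k,s\bigr).
\end{gather*}
By the Arzel\`a-Ascoli argument, along a subsequence the $\nu^\ep(\cdot,k,\cdot)$
converge locally uniformly on $\R\times[0,+\infty)$ to Lipschitz maps
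$\nu(\cdot,k,\cdot)$. This holds for $k\ge1$, hence for $k=0$. If $x<0$ and $\ep$
is small, \eqref{eq.packed} shows that $\{i:U^\ep_i(t/\ep)\le x/\ep\}$ is of the
form $\{i:i\le n_\ep\}$. Then \eqref{eq.label} gives
$\nu(x,k,t)=-\lim\ep n_\ep=\nu(x,0,t)$. The equality extends to $x=0$ by
continuity, so $\nu$ is a function on $\cR\times[0,+\infty)$. Finally, by
\eqref{eq.adm}, the spacing is at least $\Delta$ between all the vehicles in
$(-\infty,-R_2]$, and between the vehicles of $I^k$ in $[0,+\infty)$ for
$k\ge1$. This gives the bounds on $\partial_x\nu$.
\end{proof}

Next we pass to the limit in Lemma \ref{lem.weight}. Let $B$ be the closed ball
of $\cR$ with radius $r$ and center $(x_0,k)$, where either $|x_0|>r$ or
$(x_0,k)=(0,0)$. We call $u$ a \emph{limit in $B$} if it is the profile of
motions $X^\ep$ which satisfy, for small $\ep$ and for all $i$,
$$
X^\ep_i\le X^\ep_{\ell_i},\qquad\text{and}\qquad
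\dot X^\ep_i=F_i(X^\ep)\ \text{ whenever }(\ep X^\ep_i,T_i)\in B .
$$
A profile of admissible solutions is a limit in every such ball. So are its
translates $u(\cdot,\cdot,s+\cdot)$, $s\ge0$.

\begin{Lemma}[Local comparison]\label{lem.local}
Let $u$ and $\tilde u$ be limits in $B$ along the same sequence. If $u<\tilde u$
on $B\times\{0\}$, then $u(x_0,k,t)\le\tilde u(x_0,k,t)$ for $0\le t<r/\beta$.
\end{Lemma}

\begin{proof}
If two configurations $X,Y$ are nondecreasing along $I^j$, where $j\ge1$, the
sets $\{i\in I^j:X_i>x\}$ and $\{i\in I^j:Y_i>y\}$ are nested. Therefore
\begin{equation}\label{eq.dict}
N_X(x,j)>N_Y(y,j)\iff\text{there is }i\in I^j\text{ with }X_i>x
\text{ and }Y_i\le y .
\end{equation}
Let $X^\ep,Y^\ep$ be the motions associated with $u,\tilde u$. We apply Lemma
\ref{lem.weight} with $\xi=x_0/\ep$ and $\rho=r/\ep$. For small $\ep$, the strict
inequality on $B$ and \eqref{eq.dict} show that no interval
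$[Y^\ep_i(0),X^\ep_i(0))$ with $i\in I^k$ meets $[\xi-\rho,\xi+\rho]$. Thus
$D(0)\le2e^{-r/\ep}$ and
$$
D(t/\ep)\le3e^{(\beta t-r)/\ep}\to0 .
$$
Suppose that $u(x_0,k,t)>\tilde u(x_0,k,t)$ and let $j=\max\{k,1\}$. For small
$\ep$ we have $N_{X^\ep(t/\ep)}(\xi+1,j)>N_{Y^\ep(t/\ep)}(\xi,j)$. By
\eqref{eq.dict}, some $i\in I^j\subset I^k$ satisfies $Y^\ep_i(t/\ep)\le\xi$ and
$X^\ep_i(t/\ep)>\xi+1$. Then $D(t/\ep)\ge\int_0^1e^{-x}dx$, a contradiction.
\end{proof}

\section{The time function}\label{sec.time}

\subsection{A superadditive quantity}

The \emph{queue headed by $n\in\Z$} is the solution $Q^n$ with initial condition
$$
Q^n_i(0)=-R_0-(n-i)\Delta\quad\text{if }i\le n,\qquad
Q^n_i(0)=+\infty\quad\text{if }i>n .
$$
It is admissible. By \eqref{eq.packed} and Corollary \ref{cor.comp}, any
admissible solution $U$ satisfies
\begin{equation}\label{eq.max}
U_n(s)\le-R_0\quad\Longrightarrow\quad U(s+t)\le Q^n(t)\quad\text{for all }t\ge0 .
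\end{equation}
For $m\le n$ we set
$$
S(m,n)=\sup\{t\ge0:\ Q^n_m(t)\le-R_0\}.
$$
Thus $Q^n_m(t)\le-R_0$ if and only if $t\le S(m,n)$. The vehicles $m,\dots,n$ of
$Q^n$ solve a closed system, which is determined by $Z_m,\dots,Z_n$. Hence
$S(m,n)$ is measurable and $S^\omega(m+j,n+j)=S^{\tau_j\omega}(m,n)$.

\begin{Lemma}\label{lem.superadd}
There is a deterministic constant $C>1$ such that, for $l\le m\le n$,
$$
C^{-1}(n-m)\le S(m,n)\le C(n-m)\qquad\text{and}\qquad S(l,n)\ge S(l,m)+S(m,n).
$$
\end{Lemma}

\begin{proof}
The bound on the speeds gives $S(m,n)\ge(n-m)\Delta/\|V\|_\infty$. By $(H_1)$,
$(H_3)$ and $(H_5')$, the number $v_*=\min_{z,x}V_z(2\Delta,2\Delta,x)$ is
positive. The motion $X_i(t)=-R_0-2(n-i)\Delta+v_*t$, $i\in\Z$, satisfies
$\dot X_i\le F_i(X)$ and $X(0)\le Q^n(0)$. So $X\le Q^n$ by Corollary
\ref{cor.comp}, and $S(m,n)\le2(n-m)\Delta/v_*$.

Now apply \eqref{eq.max} to the solution $Q^n$ and its vehicle $m$, at time
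$s=S(m,n)$. This gives
$$
Q^n_l\bigl(S(m,n)+S(l,m)\bigr)\le Q^m_l\bigl(S(l,m)\bigr)\le-R_0,
$$
which is the last inequality.
\end{proof}

\subsection{The limit of the time function}

Kingman's theorem \cite{Ki} states the following. Let $\tau$ be an ergodic
transformation preserving a probability measure, and let $f_n$ be integrable
functions with $f_{m+n}\ge f_m+f_n\circ\tau^m$ and $\sup_n\E[f_n]/n<+\infty$.
Then $f_n/n\to\sup_n\E[f_n]/n$ almost surely. With $\tau=\tau_1$ and
$f_n=S(0,n)$ we obtain
\begin{equation}\label{eq.gamma}
\frac{S(0,n)}n\longrightarrow\gamma:=\sup_{n\ge1}\frac{\E[S(0,n)]}n
\in(0,+\infty)\qquad\text{a.s.}
\end{equation}
We need to move both endpoints. This is done by a standard combination of
Egorov's and Birkhoff's theorems, usually credited to Varadhan (see \cite{KRV},
and also \cite[Section 4.2]{CF2}).

\begin{Lemma}\label{lem.window}
There is a set $\Omega_0\subset\Omega_1$ of full probability on which
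$\ep S(m_\ep,n_\ep)\to\gamma(b-a)$ for all sequences $\ep\to0$ and
$m_\ep\le n_\ep$ such that $\ep m_\ep\to a\in\R$ and $\ep n_\ep\to b\in\R$.
\end{Lemma}

\begin{proof}
For each rational $\eta\in(0,\gamma)$, choose by \eqref{eq.gamma} a constant
$M_\eta$ such that the event
$$
E_\eta=\{|S(0,n)-\gamma n|\le\eta n+M_\eta\ \text{ for all }n\ge0\}
$$
has positive probability. By Birkhoff's theorem, on a set
$\Omega_0\subset\Omega_1$ of full probability, each set
$G_\eta=\{j\in\Z:\tau_j\omega\in E_\eta\}$ has density $\P[E_\eta]>0$ in both
half-lines. Consequently any given open interval meets $\ep G_\eta$ for all small
$\ep$.

The case $a=b$ follows from Lemma \ref{lem.superadd}. Let $a<b$ and $2\eta<b-a$.
Choose $j^\pm_\ep\in G_\eta$ with $\ep j^-_\ep\in(a-2\eta,a-\eta)$ and
$\ep j^+_\ep\in(a+\eta,a+2\eta)$. As $S$ is superadditive and nonnegative,
$$
S(j^+_\ep,n_\ep)\le S(m_\ep,n_\ep)\le S(j^-_\ep,n_\ep)
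$$
for small $\ep$. So the cluster points of $\ep S(m_\ep,n_\ep)$ lie between
$(\gamma-\eta)(b-a-2\eta)$ and $(\gamma+\eta)(b-a+2\eta)$. We conclude by letting
$\eta\to0$.
\end{proof}

\section{The flux limiter and the homogenization}\label{sec.homog}

We define the flux limiter by
$$
\bar A=-\frac1\gamma=-\inf_{n\ge1}\frac n{\E[S(0,n)]}<0 .
$$
We fix $\omega\in\Omega_0$; the rest of the proof is deterministic.

\subsection{Homogenization outside the junction}

\begin{Lemma}\label{lem.roads}
Any profile $\nu$ of admissible solutions is a viscosity solution of
$\partial_t\nu+H^k(\partial_x\nu)=0$ on $\cR^k$, for $x\ne0$ and $t>0$.
\end{Lemma}

\begin{proof}
We first check that, for $q\in J^k\setminus\{0\}$ and $c\in\R$, the affine map
$c+qx-H^k(q)t$ is a limit, along any sequence, in every ball $B\subset\cR^k$
which avoids the origin.

Let $e=-1/(\pi^kq)\ge\Delta$ and $v=\bar V^k(e)$. There is a map
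$g:\cZ\to[0,+\infty)$, vanishing outside $\cZ^k$, such that
$$
\tilde V^k_z(g(z))=v\quad\text{for all }z\in\cZ^k,\qquad
\E[g(Z_0)]=\pi^ke=-1/q .
$$
Indeed, if $e\le s^k(\bar v^k)$ we take $g(z)=(\tilde V^k_z)^{-1}(v)$ on $\cZ^k$.
If not, then $v=\bar v^k$. We start from the same formula and increase $g(z)$ for
one type with $\tilde V^k_z(e_{\max})=\bar v^k$, which does not change its speed.
Now set
$$
W^\ep_i(t)=\Sigma_g(i-1)+vt-\frac c{q\ep},\qquad i\in\Z .
$$
These positions are nondecreasing in $i$, and the distance from $i\in I^k$ to the
next vehicle of $I^k$ is $g(Z_i)$. By $(H_3)$, for small $\ep$, we have
$\dot W^\ep_i=F_i(W^\ep)$ whenever $(\ep W^\ep_i,T_i)\in B$. By \eqref{eq.lln},
the largest label $n_\ep$ with $W^\ep_{n_\ep}(t/\ep)\le x/\ep$ satisfies
$-\ep n_\ep\to c+q(x-vt)$, locally uniformly in $(x,t)$. Since $qv=H^k(q)$, the
claim follows from \eqref{eq.label}.

Let now $\nu-\varphi$ have a local maximum at $(x_0,k,t_0)$, with $x_0\ne0$ and
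$t_0>0$. Set $p=\partial_x\varphi$ and $a=\partial_t\varphi$ at this point. By
Lemma \ref{lem.compact}, $p\in J^k$. Given $\eta>0$, choose
$q\in J^k\setminus\{0\}$ with $2\beta|q-p|<\eta$. For small $h>0$,
$$
\nu(x,k,t_0-h)<\nu(x_0,k,t_0)+(\eta-a)h+q(x-x_0)\qquad
\text{if }|x-x_0|\le2\beta h .
$$
Lemma \ref{lem.local}, with $r=2\beta h$ and $t=h$, gives
$$
\nu(x_0,k,t_0)\le\nu(x_0,k,t_0)+(\eta-a)h-H^k(q)h .
$$
Thus $a+H^k(q)\le\eta$, and $a+H^k(p)\le0$ in the limit $\eta\to0$. At a local
minimum the argument is the same, with the two displayed inequalities reversed
and $-\eta$ in place of $\eta$.
\end{proof}

\subsection{The limit of the queue}

\begin{Lemma}\label{lem.queue}
Let $c\in\R$ and $\ep n_\ep\to-c$. Along a subsequence, the queues $Q^{n_\ep}$
have a profile $w$, and $w(0,t)=c-\bar At$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
By \eqref{eq.label}, the scaled counting functions at $x=0$, $t=0$ converge to
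$c$. So Lemma \ref{lem.compact} provides $w$. Fix $t>0$ and let $m_\ep$ be the
largest label such that $Q^{n_\ep}_{m_\ep}(t/\ep)\le-R_0$. By \eqref{eq.packed}
and \eqref{eq.label}, $-\ep m_\ep\to w(0,t)$. As $S(n_\ep,n_\ep)=0$, we have
$m_\ep<n_\ep$ and
$$
S(m_\ep+1,n_\ep)<t/\ep\le S(m_\ep,n_\ep).
$$
Lemma \ref{lem.window} then gives $t=\gamma(w(0,t)-c)$.
\end{proof}

There is no need to compute $w$ away from the origin. An upper bound close to the
origin is enough, and it follows from the equation on the branches.

\begin{Lemma}\label{lem.shape}
We have $\bar A\ge A_0$, so that
$$
\phi(x,k)=\max\{px:\ H^k(p)\le\bar A\},\qquad(x,k)\in\cR^k,
$$
is well defined and linear on each branch. For every $\eta>0$ there is $r_\eta>0$
such that, for all $c$ and $w$ as in Lemma \ref{lem.queue},
$$
w(x,k,1)\le c-\bar A+\phi(x,k)+\eta|x|\qquad
\text{if }(x,k)\in\cR^k,\ |x|\le r_\eta .
$$
\end{Lemma}

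\begin{proof}
On the branch $\cR^k$ consider
$$
\mu(x)=\max_{t\ge0}\bigl\{w(x,k,t)-c+\bar At-(t-1)^2\bigr\}.
$$
Since $w$ is $C_0$-Lipschitz in $x$ and $w(0,t)=c-\bar At$, the map $\mu$ is
$C_0$-Lipschitz, $\mu(0)=0$, and any maximizer $t_x$ satisfies
$(t_x-1)^2\le2C_0|x|$. Let $x$ be a point of differentiability of $\mu$ with
$0<2C_0|x|<1$. The map $(y,t)\mapsto\mu(y)+c-\bar At+(t-1)^2$ touches $w$ from
above at $(x,t_x)$ and is differentiable there. By Lemma \ref{lem.roads},
$$
H^k(\mu'(x))\le\bar A-2(t_x-1)\le\bar A+2\sqrt{2C_0|x|}.
$$
Letting $x\to0$ shows that $\min H^k\le\bar A$. So the set $\{H^k\le\bar A\}$ is
nonempty, and it is compact because $\bar A<0$. By continuity of $H^k$ on
$[-C_0,C_0]$, the same inequality shows that $\mu'(x)$ is within $\eta$ of this
set for a.e.\ $|x|\le r_\eta$, where $r_\eta$ does not depend on $c$ or $w$.
Integrating, we find $\mu(x)\le\phi(x,k)+\eta|x|$. It remains to note that
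$w(x,k,1)\le c-\bar A+\mu(x)$.
\end{proof}

\subsection{Proof of the homogenization}

In the next two lemmas $\nu$ is the profile of a sequence of admissible solutions
$U^\ep$, $\psi$ is a $C^1$ function of time, and $t_0>0$.

\begin{Lemma}[Subsolution at the junction]\label{lem.sub}
If $\nu-\psi-\phi$ has a local maximum at $(0,t_0)$, then
$\psi'(t_0)+\bar A\le0$.
\end{Lemma}

\begin{proof}
Let $h>0$ be small and let $n_\ep$ be the largest label such that
$U^\ep_{n_\ep}((t_0-h)/\ep)\le-R_0$. By \eqref{eq.packed} and \eqref{eq.label},
$-\ep n_\ep\to\nu(0,t_0-h)$. By \eqref{eq.max},
$U^\ep(t_0/\ep)\le Q^{n_\ep}(h/\ep)$. Counting functions are nondecreasing in the
positions, so Lemma \ref{lem.queue} gives $\nu(0,t_0)\le\nu(0,t_0-h)-\bar Ah$.
Hence
$$
\psi(t_0)-\psi(t_0-h)\le\nu(0,t_0)-\nu(0,t_0-h)\le-\bar Ah .
$$
We divide by $h$ and let $h\to0$.
\end{proof}

\begin{Lemma}[Supersolution at the junction]\label{lem.super}
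If $\nu-\psi-\phi$ has a local minimum at $(0,t_0)$, then
$\psi'(t_0)+\bar A\ge0$.
\end{Lemma}

\begin{proof}
Let $\eta>0$. Fix $h\in(0,t_0)$ so small that $2\beta h\le r_\eta$ and that, on
the ball $B$ of radius $2\beta h$ centered at the origin,
$$
\nu(\cdot,\cdot,t_0-h)>\nu(0,t_0)-(\psi'(t_0)+\eta)h+\phi .
$$
Define $c$ by
$$
c-\bar A=\nu(0,t_0)-(\psi'(t_0)+\eta+2\beta\eta)h .
$$
Lemma \ref{lem.queue} provides a profile $w$ for this $c$, along a subsequence of
the sequence which defines $\nu$. By Lemma \ref{lem.shape},
$w(\cdot,\cdot,1)<\nu(\cdot,\cdot,t_0-h)$ on $B$. Lemma \ref{lem.local} then
gives
$$
c-\bar A(1+h)=w(0,1+h)\le\nu(0,t_0).
$$
This reads $\psi'(t_0)+\bar A\ge-(1+2\beta)\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We have $\bar A\in[A_0,0)$ by Lemma \ref{lem.shape}. Neither $\bar A$ nor
$\Omega_0$ depends on the initial conditions. By Lemmas \ref{lem.order} and
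\ref{lem.compact}, every sequence $\ep\to0$ has a subsequence along which $U^\ep$
has a Lipschitz profile $\nu$, with $\partial_x\nu\in J^k$ on $\cR^k$ and
$\nu(\cdot,\cdot,0)=\nu_0$. This profile satisfies the conclusions of Lemmas
\ref{lem.roads}, \ref{lem.sub} and \ref{lem.super}. By Lemma \ref{lem.pde} below,
it is the unique viscosity solution of \eqref{eq.HJ}. Hence the whole family
$\nu^\ep$ converges to it.
\end{proof}

\appendix
\section{Appendix}

\subsection{Flux-limited solutions}

We use the two following results of Imbert and Monneau. In \cite{IM} all the
branches are oriented away from the origin; the change of variable $x\mapsto-x$
on $\cR^0$ gives the form below.

\begin{Theorem}[{\cite[Theorems 2.7 and 1.5]{IM}}]\label{thm.IM}
Consider \eqref{eq.HJ} with the $H^k$ replaced by continuous, quasi-convex and
coercive Hamiltonians $\hat H^k$, and with $\bar A\ge\max_k\min\hat H^k$. Let
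$\hat\phi(x,k)=\max\{px:\hat H^k(p)\le\bar A\}$ on $\cR^k$.
\begin{itemize}
\item[\rm(i)] Let $u$ be continuous and a viscosity solution away from the
origin. Assume that $\psi'(t_0)+\bar A\le0$ (resp.\ $\ge0$) whenever $\psi$ is a
$C^1$ function of time and $u-\psi-\hat\phi$ has a local maximum (resp.\ minimum)
at $(0,t_0)$, $t_0>0$. Then $u$ satisfies the junction condition in the viscosity
sense.
\item[\rm(ii)] If $u$ and $\tilde u$ are a uniformly continuous subsolution and
supersolution with $u\le\tilde u$ at $t=0$, then $u\le\tilde u$.
\end{itemize}
\end{Theorem}

\subsection{Reduction to coercive Hamiltonians}

\begin{Lemma}\label{lem.pde}
Let $\nu$ be a Lipschitz map on $\cR\times[0,+\infty)$, with
$\partial_x\nu\in J^k$ on $\cR^k$, which satisfies the conclusions of Lemmas
\ref{lem.roads}, \ref{lem.sub} and \ref{lem.super}. Then $\nu$ is the unique
viscosity solution of \eqref{eq.HJ} with $\nu_0=\nu(\cdot,\cdot,0)$.
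\end{Lemma}

\begin{proof}
For $\delta>0$ let $H^k_\delta(p)=H^k(p)+\delta\,{\rm dist}(p,J^k)$, and call
$({\rm HJ}_\delta)$ the corresponding problem. These Hamiltonians are continuous,
quasi-convex and coercive. They have the same minima and minimum points as the
$H^k$ and, since $\bar A<0$, they define the same map $\phi$. Away from the
origin, a test function touching $\nu$ has its slope in $J^k$, where
$H^k_\delta=H^k$. So $\nu$ solves $({\rm HJ}_\delta)$ by Theorem
\ref{thm.IM}(i). Letting $\delta\to0$ in each viscosity inequality, we see that
$\nu$ solves \eqref{eq.HJ}.

Let $u$ be another solution of \eqref{eq.HJ}. As $H^k_\delta\ge H^k$, it is a
supersolution of $({\rm HJ}_\delta)$, so $u\ge\nu$ by Theorem \ref{thm.IM}(ii).
For the converse we use the sup-convolution
$$
u^M(a,t)=\max_{b\in\cR}\{u(b,t)-Md(a,b)\},\qquad a\in\cR .
$$
Since $u$ is uniformly continuous, we can fix $M\ge C_0$ so large that the
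maximum is always attained. Then $u^M$ is uniformly continuous and $M$-Lipschitz
in space, $u^M\ge u$, and $u^M(\cdot,0)=\nu_0$.

We claim that $u^M$ is a subsolution of \eqref{eq.HJ}. Let $\varphi$ touch $u^M$
from above at $(a,t)$ and let $b$ be a maximizer. If $b=a$, then $\varphi$ also
touches $u$ from above at $(a,t)$ and we are done. If $b\ne a$, the map
$(b',s)\mapsto\varphi(a,s)+Md(a,b')$ is a test function near $(b,t)$ and touches
$u$ from above there. Its Hamiltonian term vanishes. Indeed $H^k(\pm M)=0$, which
settles the case $b\ne0$. If $b=0$, the branch containing $a$ contributes
$H^{0,+}(M)=0$ or $H^{k,-}(-M)=0$ to the maximum in \eqref{eq.HJ}. Hence
$\partial_t\varphi(a,t)\le0$. This proves the claim, because $\bar A$ and all the
Hamiltonians are nonpositive.

A test function touching $u^M$ from above satisfies $|\partial_x\varphi|\le M$
away from the origin. At the origin it satisfies $\partial_0\varphi\le M$ and
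$\partial_k\varphi\ge-M$ for $k\ge1$. In view of \eqref{eq.Hpm}, the Hamiltonians
are thus evaluated only on $[-M,M]$, where $H^k_\delta\le H^k+\delta M$. So
$u^M-\delta Mt$ is a subsolution of $({\rm HJ}_\delta)$, and Theorem
\ref{thm.IM}(ii) gives $u\le u^M\le\nu+\delta Mt$. We conclude by letting
$\delta\to0$.
\end{proof}

\end{document}
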